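\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\bf Decomposition Envy-Freeness via Routes on a Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kawase, Suksompong, Sumita, and Yokoi proved that, with at most three agents or at most two distinct preferences, every SD-envy-free assignment matrix can be implemented so that no agent envies any given agent with probability above $1/2$.
We give a short proof that handles both cases with one decomposition and one observation.
When the objects are placed on a directed cycle in an agent's order of preference, her probability of envying another agent is the smallest probability with which an edge lies on the path from her object to his.
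\end{abstract}

\section{Introduction}

Lotteries are a standard way to distribute indivisible objects among agents with competing preferences.
In the model of \citet{BogomolnaiaMo01}, a lottery is judged by its assignment matrix, which records how likely each agent is to obtain each object.
The matrix is \emph{SD-envy-free (SD-EF)} if every agent finds her own row at least as good as every other row in the sense of stochastic dominance.
As \citet{KawaseSuSuYo26} pointed out, two lotteries with the same SD-EF matrix can differ in how often envy actually occurs.

\begin{example}[\citealp{KawaseSuSuYo26}]
Three agents all rank the objects as $a\succ b\succ c$.
If one of the assignments $(a,b,c)$, $(b,c,a)$, $(c,a,b)$ is drawn uniformly, the second agent envies the first with probability $2/3$.
Drawing uniformly from all six assignments gives the same SD-EF matrix and brings this probability down to $1/2$.
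\end{example}

\citeauthor{KawaseSuSuYo26} call a lottery \emph{decomposition envy-free (Dec-EF)} if all pairwise envy probabilities are at most $1/2$.
Their main results state that an SD-EF matrix has a Dec-EF decomposition if there are at most three agents, and also if there are at most two distinct preferences.
They prove the first by a case analysis on the position of the smallest entry, and the second by an iterative construction followed by a double-counting argument.

The closest subsequent work is that of \citet{LiHeLi26}, who reproved both results and settled further cases.
For two preferences, they give a short proof that symmetrizes a decomposition and then bounds each agent's total envy through her expected rank.
For three agents, they use the maximum-entropy decomposition: convex duality shows that it has product form when the matrix is positive, an inequality for product-form couplings bounds the envy, and a continuity argument based on theorems of Hoffman and Berge covers matrices with zeros.

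We derive both results from a single observation about paths on a cycle (Lemma~\ref{lem:route}), applied to the decomposition with the smallest sum of squared probabilities.
For three agents, where the saving is largest, we need no case analysis, duality, or limits.
For two preferences, we need no bound on expected ranks, no group sizes, and no distinction between pairs of agents with equal and with different preferences.
The only result that we import is the Birkhoff--von Neumann theorem.\footnote{Two ingredients are not new. Treating agents with equal rows symmetrically is central to both earlier papers, and \citet{LiHeLi26} noted, for entropy, that a unique optimizer has this symmetry automatically. The identity in the proof of Lemma~\ref{lem:route} is ordinary flow conservation on a cycle, familiar from optimal transport on the circle \citep{CabrelliMo95}.}

\section{Preliminaries}

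Each of $n\ge 2$ agents has a strict preference over $n$ objects; we write $\succ_i$ for that of agent~$i$.
A \emph{deterministic assignment} is a bijection $\sigma$ from agents to objects, and agent~$i$ \emph{envies} agent~$j$ in $\sigma$ if $\sigma(j)\succ_i\sigma(i)$.
An \emph{assignment matrix} $P=(p_{io})$ is a nonnegative $n\times n$ matrix whose rows and columns all sum to~$1$, and $P_i$ denotes its $i$-th row.
A \emph{decomposition} of~$P$ is a probability distribution $\pi$ over deterministic assignments such that $\Pr_{\sigma\sim\pi}[\sigma(i)=o]=p_{io}$ for all $i$ and~$o$.
The Birkhoff--von Neumann theorem \citep{Birkhoff46} says that every assignment matrix has a decomposition.

\begin{definition}
An assignment matrix $P$ is \emph{SD-EF} if $\sum_{o'\succeq_i o}p_{io'}\ge\sum_{o'\succeq_i o}p_{jo'}$ for all agents $i,j$ and all objects~$o$.
A decomposition is \emph{Dec-EF} if, for all distinct agents $i$ and $j$, the probability that $i$ envies $j$ is at most~$1/2$.
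\end{definition}

The decompositions of $P$ form a nonempty compact convex set, on which a strictly convex quadratic has exactly one minimizer.

\begin{definition}
The \emph{least-squares decomposition} of $P$ is the decomposition $\pi$ that minimizes $\sum_\sigma\pi(\sigma)^2$.
\end{definition}

If two agents have equal rows, then exchanging their objects in every assignment turns a decomposition of~$P$ into a decomposition of~$P$ with the same sum of squares.
By uniqueness, \emph{this exchange leaves the least-squares decomposition unchanged}.

\section{Main Results}
\label{sec:main}

Throughout this section, fix two distinct agents $i$ and $j$, and name the objects so that $1\succ_i2\succ_i\dots\succ_i n$.
Regard the objects as the vertices of the directed cycle with edges
\[
e_1=(1,2),\quad e_2=(2,3),\quad\dots,\quad e_{n-1}=(n-1,n),\quad e_n=(n,1).
\]
The \emph{route} of a deterministic assignment $\sigma$ is the directed path from $\sigma(i)$ to $\sigma(j)$ on this cycle.
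Given a decomposition, let $q(e)$ be the probability that the route uses the edge~$e$.

\begin{lemma}
\label{lem:route}
Under any decomposition of an SD-EF matrix, agent~$i$ envies agent~$j$ with probability $\min_e q(e)$.
\end{lemma}

\begin{proof}
Agent~$i$ envies agent~$j$ exactly when $\sigma(j)<\sigma(i)$, that is, when the route uses~$e_n$.
So it suffices to show that $q(e_t)\ge q(e_n)$ for each $t<n$.
The only edge leaving $\{1,\dots,t\}$ is $e_t$, and the only edge entering it is~$e_n$.
For any path, the number of exits from a set minus the number of entries equals the indicator of starting in the set minus the indicator of ending in it.
Taking expectations gives
\begin{equation}
\label{eq:cut}
q(e_t)-q(e_n)=\Pr[\sigma(i)\le t]-\Pr[\sigma(j)\le t],
\end{equation}
and the right-hand side is nonnegative by SD-EF.
\end{proof}

Our task is therefore to find some edges on which $q$ averages at most $1/2$.
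With three agents, two suitable edges will do.

\begin{theorem}
\label{thm:three}
If $n\le3$, then the least-squares decomposition $\pi$ of any SD-EF matrix is Dec-EF.
\end{theorem}

\begin{proof}
If $n=2$, every route is a single edge, so $q(e_1)+q(e_2)=1$ and Lemma~\ref{lem:route} applies.

Let $n=3$.
The six assignments correspond to the six routes: for each edge~$e$, there is a short route~$S_e$ consisting of $e$ alone and a long route~$L_e$ consisting of the other two edges.
Listing the objects of $i$, $j$, and the third agent in this order, the short routes are $123$, $231$, $312$, and the long routes are $213$, $321$, $132$.
Each of these two triples gives every object to every agent exactly once.
Hence, if $\pi(L_e)>\pi(S_e)$ held for all three edges, moving a small $\varepsilon>0$ from each $L_e$ to $S_e$ would preserve the matrix and lower the sum of squares.
Thus $\pi(L_e)\le\pi(S_e)$ for some edge~$e$.

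Let $f$ and $g$ be the other two edges.
The route $L_e$ uses both of them, $S_e$ uses neither, and each of the remaining four routes uses exactly one.
Therefore
\[
q(f)+q(g)=1+\pi(L_e)-\pi(S_e)\le1,
\]
and by Lemma~\ref{lem:route}, agent~$i$ envies agent~$j$ with probability at most $1/2$.
\end{proof}

With two preferences, we average over all edges.

\begin{theorem}
\label{thm:two}
If there are at most two distinct preferences, then the least-squares decomposition $\pi$ of any SD-EF matrix is Dec-EF.
\end{theorem}

\begin{proof}
Consider an agent $k\notin\{i,j\}$.
Two of $i,j,k$ share a preference, so SD-EF, applied in both directions, forces their rows to be equal.
Exchanging their objects thus preserves~$\pi$, and it reverses the cyclic order of $\sigma(i),\sigma(k),\sigma(j)$.
Hence the route passes through $\sigma(k)$ with probability exactly $1/2$.
A route has one more edge than it has interior vertices, so
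\[
\sum_e q(e)=1+\frac{n-2}{2}=\frac n2.
\]
By Lemma~\ref{lem:route}, agent~$i$ envies agent~$j$ with probability at most $1/2$.
\end{proof}

Since $i$ and $j$ were arbitrary and $\pi$ does not depend on them, this completes the proof of Theorems~1 and~2 of \citet{KawaseSuSuYo26}.
Nothing below is needed for these results.

With two preferences, the proof also determines the envy probabilities exactly.

\begin{example}
In Example~4 of \citet{KawaseSuSuYo26}, there are four agents and two preferences.
For $i=1$ and $j=4$, the rows are $P_i=(\frac13,\frac16,\frac14,\frac14)$ and $P_j=(0,\frac12,\frac14,\frac14)$, with the objects listed in the order $\succ_i$.
By \eqref{eq:cut}, the edges $e_2,e_3,e_4$ have the same value of~$q$, and the value of $e_1$ is larger by $1/3$.
The four values sum to~$2$, so $i$ envies $j$ with probability $(2-\frac13)/4=5/12$, the same value as under the decomposition constructed there.
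\end{example}

The probabilistic serial rule always returns an SD-EF matrix \citep{BogomolnaiaMo01}, so we also recover the following consequence, noted by \citet{KawaseSuSuYo26}.

\begin{corollary}
With at most three agents or at most two distinct preferences, the probabilistic serial matrix has a Dec-EF decomposition.
\end{corollary}

We do not settle whether every SD-EF matrix has a Dec-EF decomposition.
Nor does our argument recover the results of \citet{LiHeLi26} for four agents or for instances in which all but two agents share a preference.
It does, however, give a bound for arbitrary instances.

\begin{proposition}
\label{prop:general}
Let $P$ be SD-EF, and let $m$ be the number of agents $k$ for which $P_i$, $P_j$, $P_k$ are pairwise distinct.
Under the least-squares decomposition of~$P$, agent~$i$ envies agent~$j$ with probability at most $\frac12+\frac m{2n}$.
\end{proposition}

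\begin{proof}
For each of the other $n-2-m$ agents $k\notin\{i,j\}$, the route passes through $\sigma(k)$ with probability $1/2$, as in the proof of Theorem~\ref{thm:two}.
Hence $\sum_e q(e)\le 1+\frac{n-2-m}{2}+m=\frac{n+m}{2}$, and Lemma~\ref{lem:route} gives the bound.
\end{proof}

Taking $m=0$ shows that every SD-EF matrix with at most two distinct rows has a Dec-EF decomposition, as first proved by \citet{LiHeLi26}.
At the other extreme, $m=n-2$ gives the bound $\frac{n-1}{n}$, which \citet{KawaseSuSuYo26} established for all decompositions.

\section{Relations to Other Decompositions}

Minimizing the sum of squares is a convenient way to treat both cases at once, but each proof uses only one property of~$\pi$.
As a result, the proofs also apply to decompositions from the earlier papers.

The proof of Theorem~\ref{thm:three} uses only that $\pi(L_e)\le\pi(S_e)$ for some edge~$e$.
For $n=3$, \citet{KawaseSuSuYo26} take the smallest entry $p^*$ of~$P$, put probability $p^*/2$ on each of the six assignments, and decompose the remainder.
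The remainder has a zero entry, and some long route $L_e$ uses that entry, so $\pi(L_e)=p^*/2\le\pi(S_e)$.
This verifies their explicit decomposition without distinguishing cases.

The proof of Theorem~\ref{thm:two} uses only that $\pi$ is invariant under exchanging the objects of two agents with equal rows.
Following \citet{LiHeLi26}, one can achieve this by drawing from an arbitrary decomposition and then shuffling the objects uniformly within each group of agents with equal rows.
In particular, there is no need to solve an optimization problem with $n!$ variables in order to run the lottery.

Finally, both proofs remain valid if $\sum_\sigma\pi(\sigma)^2$ is replaced by $\sum_\sigma\varphi(\pi(\sigma))$ for any continuous, strictly convex function $\varphi$ on $[0,1]$.
Indeed, the minimizer is still unique, and moving two unequal probabilities slightly toward each other still lowers the objective.
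The choice $\varphi(x)=x\log x$ gives the maximum-entropy decomposition studied by \citet{LiHeLi26}.

\begin{thebibliography}{9}

\bibitem[Birkhoff(1946)]{Birkhoff46}
Garrett Birkhoff.
\newblock Tres observaciones sobre el \'algebra lineal.
\newblock \emph{Universidad Nacional de Tucum\'an, Revista, Serie A}, 5:147--151, 1946.

\bibitem[Bogomolnaia and Moulin(2001)]{BogomolnaiaMo01}
Anna Bogomolnaia and Herv\'e Moulin.
\newblock A new solution to the random assignment problem.
\newblock \emph{Journal of Economic Theory}, 100(2):295--328, 2001.

\bibitem[Cabrelli and Molter(1995)]{CabrelliMo95}
Carlos A. Cabrelli and Ursula M. Molter.
\newblock The Kantorovich metric for probability measures on the circle.
\newblock \emph{Journal of Computational and Applied Mathematics}, 57(3):345--361, 1995.

\bibitem[Kawase et~al.(2026)]{KawaseSuSuYo26}
Yasushi Kawase, Warut Suksompong, Hanna Sumita, and Yu Yokoi.
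\newblock Decomposition envy-freeness in random assignment.
\newblock arXiv:2604.16973, 2026.

\bibitem[Li et~al.(2026)]{LiHeLi26}
Keyi Li, Yihao He, and Quanyi Li.
\newblock Envy-free decompositions of random assignments: Settling four agents, and what lies beyond.
\newblock arXiv:2609.35192, 2026.

\end{thebibliography}

\end{document}
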